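\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Resolvent bounds for elliptic quadratic operators\\ by triangularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\medskip\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: A short proof is given of the resolvent estimates of Hitrik, Sj\"ostrand, and Viola for semiclassical elliptic
quadratic operators. It rests on the fact that such an operator is triangular in a suitable orthonormal basis of Hermite functions.

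\tableofcontents

\section{Introduction and statement of result}

Inside the range of its symbol, a non-selfadjoint semiclassical operator can have an exponentially large resolvent at points far
from the spectrum~\cite{DSZ}. General upper bounds in dimension $n$ are of the form $\exp({\cal O}(h^{-n}))$. For elliptic
quadratic operators, Hitrik, Sj\"ostrand, and Viola~\cite{HSV} showed that the exponent is ${\cal O}(h^{-1})$ in every dimension.
In this note we derive their theorem from linear algebra and the standard properties of the Hermite functions.

Let $q$ be a complex quadratic form on $\R^n_x\times\R^n_\xi$ whose real part is positive definite. We consider its Weyl quantization
\[
P=q^w(x,hD_x),\qquad 0<h\le 1,
\]
on $L^2(\R^n)$, with the maximal domain. Write $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, and let $q(X,Y)$ be the symmetric
bilinear form on $\C^{2n}$ with $q(X,X)=q(X)$. The Hamilton map $F$ is given by
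\begin{equation}\label{F}
q(X,Y)=\sigma(X,FY),\qquad
F=\frac12\begin{pmatrix} q''_{\xi x}& q''_{\xi\xi}\\ -q''_{xx}&-q''_{x\xi}\end{pmatrix}.
\end{equation}
In particular, $F$ has trace zero. By~\cite{Sj}, the spectrum of $P$ consists of the numbers $(h/i)\sum_j\lambda_j(2\alpha_j+1)$,
where the $\alpha_j\ge0$ are integers and the $\lambda_j$ are the eigenvalues of $F$ in the upper half-plane. Our proof does not
use this description.

We shall prove the following statement. The bounds (\ref{est1}) and (\ref{est2}) make up Theorem 1.1 of~\cite{HSV}.

\begin{theo}\label{main}
Assume that $\Re q$ is positive definite, and let $\Omega\subset\C$ be bounded. There is a constant $B\geq 1$ such that for all
$h\in(0,1]$ and all $z\in\Omega$ with $\delta:=\dist(z,\Spec P)>0$,
\begin{equation}\label{est0}
\norm{(P-z)^{-1}}\le\Big(1+\frac B\delta\Big)^{B/h}.
\end{equation}
Consequently, given $C>0$ and $L\ge1$, there is $A>0$ such that for $0<h\le 1/e$ and $z\in\Omega$,
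\begin{align}
\norm{(P-z)^{-1}}&\le A\exp(Ah^{-1}) &&\text{if }\ \delta\ge 1/C,\label{est1}\\
\norm{(P-z)^{-1}}&\le A\exp\Big(Ah^{-1}\log\frac1h\Big) &&\text{if }\ \delta\ge h^L/C.\label{est2}
\end{align}
\end{theo}

\noindent
{\it Remark}. The exponent in (\ref{est1}) has the right order, by the lower bounds of~\cite{DSZ},~\cite{PS}, and an example in
Section 4 of~\cite{HSV} shows that the logarithm in (\ref{est2}) is needed. For diagonalizable $F$, the paper~\cite{HSV} also
gives the bound
\begin{equation}\label{est3}
\norm{(P-z)^{-1}}\le Ae^{A/h}/\delta .
\end{equation}
We recover it in a remark at the end of Section 4.

\bigskip
The proof in~\cite{HSV} straightens two complex Lagrangian planes by an FBI transform, passes to a Jordan form, and splits a
holomorphic function into a Taylor polynomial of degree $\sim h^{-1}$ and a remainder. This splitting commutes with the operator
but is far from orthogonal. One then needs a decay estimate for the remainder, a quantization-multiplication formula, a bound for
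the Taylor projection, and a comparison of two weighted norms. Viola's extension to partially elliptic operators~\cite{Vi} follows
the same scheme, and the same reduction is used in~\cite{AV2} and recently in~\cite{Ma}.

Here we ask only that the low-energy subspace be invariant, and we take its {\it orthogonal} complement. None of the steps just
listed is then needed, and the whole argument takes place among finite sums of Hermite functions.

Three ideas are taken from~\cite{HSV}: the cut at degree $\sim h^{-1}$, the weight $\sum j\alpha_j$, and the use of a terminating
Neumann series. The triangular action of $P$ on polynomials times a Gaussian goes back to Section 3 of Sj\"ostrand's
paper~\cite{Sj}, and the sign computation in Lemma~\ref{schur} is the simplest case of the positivity proved there. The induction
in that lemma imitates the proof of Schur's triangularization theorem; see~\cite{PVL} for a version with unitary symplectic
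matrices. Aleman and Viola~\cite{AV1} use the Hermite basis for quadratic operators that preserve the degree, and block-triangular
forms in a number basis appear in the study of Lindblad equations~\cite{BZ}.

In Section 2 we put $P$ in triangular form. Section 3 bounds the high-energy part of a solution of $(P-z)u=f$, and Section 4
recovers the whole solution by a finite Neumann series.

\section{The triangular normal form}

Put $\zeta_j=x_j+i\xi_j$, and regard quadratic forms as polynomials in $\zeta$ and $\bar\zeta$.

\begin{lemma}\label{schur}
If $\Re q$ is positive definite, there are real linear symplectic coordinates in which
\begin{equation}\label{nf}
q=\sum_{j}\omega_j|\zeta_j|^2+\sum_{j<k}m_{jk}\,\bar\zeta_j\zeta_k+\sum_{j\le k}b_{jk}\,\zeta_j\zeta_k,
\qquad \omega_j,\,m_{jk},\,b_{jk}\in\C .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being empty. Let $FY=\lambda Y$, where $Y=U+iV\neq0$ and $U,V$ are real. Then
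\[
q(U)+q(V)=q(\overline Y,Y)=\lambda\,\sigma(\overline Y,Y)=\frac{2\lambda}{i}\,\sigma(V,U).
\]
Taking real parts gives $(\Im\lambda)\,\sigma(V,U)>0$. So no eigenvalue of $F$ is real, and since the trace is zero we can choose
$\lambda$ with $\Im\lambda>0$. After rescaling $Y$ we have $\sigma(V,U)=1$. Completing $U,V$ to a real symplectic basis, we obtain
coordinates in which $U=\partial_{x_n}$ and $V=\partial_{\xi_n}$. At the point $X=(x,\xi)$ we then have
\[
\frac{\partial q}{\partial\bar\zeta_n}=\frac12(\partial_{x_n}+i\partial_{\xi_n})q=q(X,Y)=\lambda\,\sigma(X,Y)=\frac\lambda i\,\zeta_n .
\]
Thus $\bar\zeta_n$ occurs in only one monomial of $q$, and
\[
q=\frac\lambda i\,|\zeta_n|^2+\zeta_n\big(b\,\zeta_n+\ell(x',\xi')\big)+q'(x',\xi'),
\]
where $(x',\xi')$ are the first $n-1$ pairs of coordinates and $\ell$ is a complex linear form. The form $q'$ is the restriction of
$q$ to $x_n=\xi_n=0$, so $\Re q'$ is positive definite. Apply the induction hypothesis to $q'$. In the resulting coordinates $\ell$
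is a linear combination of the $\zeta_j$ and $\bar\zeta_j$ with $j<n$, and (\ref{nf}) follows.
\end{proof}

We recall the symplectic invariance of the Weyl calculus~\cite[Theorem 18.5.9]{Ho}. For each real linear symplectic map $\kappa$
there is a unitary operator ${\cal U}$ on $L^2(\R^n)$, extending to an automorphism of ${\cal S}'(\R^n)$, such that
${\cal U}^{-1}q^w\,{\cal U}=(q\circ\kappa)^w$. (The dilation $x=h^{1/2}y$ reduces this to the case $h=1$.) We may therefore assume
that $q$ is given by (\ref{nf}).

The quantizations of $\zeta_j$ and $\bar\zeta_j$ are $a_j=x_j+h\partial_{x_j}$ and $a_j^*=x_j-h\partial_{x_j}$. They act on the
orthonormal basis of semiclassical Hermite functions $\varphi_\alpha$ by
\begin{equation}\label{ladder}
a_j\varphi_\alpha=\sqrt{2h\alpha_j}\;\varphi_{\alpha-e_j},\qquad a_j^*\varphi_\alpha=\sqrt{2h(\alpha_j+1)}\;\varphi_{\alpha+e_j}.
\end{equation}
Let ${\cal H}$ be the space of finite linear combinations of the $\varphi_\alpha$. On ${\cal H}$ we have $P=P_0+T$, where
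\begin{equation}\label{PT}
P_0=\sum_j\omega_j(a_j^*a_j+h),\qquad T=\sum_{j<k}m_{jk}\,a_j^*a_k+\sum_{j\le k}b_{jk}\,a_ja_k .
\end{equation}
The operator $P_0$ is diagonal: $P_0\varphi_\alpha=\mu_\alpha\varphi_\alpha$, with $\mu_\alpha=h\sum_j\omega_j(2\alpha_j+1)$.
To describe $T$, put
\[
S(\alpha)=\sum_{j=1}^n j\alpha_j,\qquad V_m=\operatorname{span}\{\varphi_\alpha;\ S(\alpha)<m\},\qquad m=0,1,2,\dots,
\]
so that $V_0=\{0\}$ and ${\cal H}=\bigcup_m V_m$. The monomial $a_j^*a_k$ lowers $S$ by $k-j$, and $a_ja_k$ lowers it by $j+k$. Hence
\begin{equation}\label{lower}
TV_{m+1}\subset V_m,\qquad m\geq 0 .
\end{equation}
It follows that $P$ preserves each finite-dimensional space $V_m$ and is triangular there, with diagonal entries $\mu_\alpha$.
In particular,
\begin{equation}\label{eig}
\mu_\alpha\in\Spec P\quad\text{for every }\alpha .
\end{equation}

\section{An elliptic estimate at high energy}

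Fix $R>0$ with $|z|\le R$ on $\Omega$, and $c>0$ with $\Re q\ge\frac c2\sum_j j|\zeta_j|^2$. Let $N$ be the least integer such that
$chN\ge R+1$. Then
\begin{equation}\label{N}
hN\le K:=1+(R+1)/c .
\end{equation}
Let $\Pi$ denote the orthogonal projection onto $V_N$.

\begin{prop}\label{high}
For $u\in{\cal H}$ and $z\in\Omega$, we have $\norm{(1-\Pi)u}\le\norm{(P-z)u}$.
\end{prop}

\begin{proof}
Put $v=(1-\Pi)u$. A nonnegative quadratic form is a sum of squares of real linear forms $\ell$, and
$((\ell^2)^wv,v)=\norm{\ell^wv}^2\geq0$. Applying this to $\Re q-\frac c2\sum_j j|\zeta_j|^2$, we get
\[
\Re(Pv,v)\ge\frac c2\sum_j j\,\big((a_j^*a_j+h)v,v\big)\ge chN\norm v^2,
\]
because $v$ involves only those $\varphi_\alpha$ with $S(\alpha)\ge N$. Now $(P-z)\Pi u$ lies in $V_N$ and so is orthogonal to $v$.
Therefore
\[
\Re((P-z)u,v)=\Re((P-z)v,v)\ge(chN-R)\norm v^2\ge\norm v^2,
\]
and the Cauchy--Schwarz inequality finishes the proof.
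\end{proof}

\section{The finite Neumann series and end of the proof}

We first bound $\Pi T$. Let $E$ be one of the monomials $a_j^*a_k$, $a_ja_k$ in $T$. By (\ref{ladder}), $E$ sends $\varphi_\alpha$
either to zero or to a multiple of a single $\varphi_\beta$. Here $\beta-\alpha$ depends only on $E$, and the coefficient is at most
$2h(|\beta|+2)$. When $S(\beta)<N$, this is at most $2h(N+1)\le4hN$. Thus, on ${\cal H}$,
\begin{equation}\label{Tbound}
\norm{\Pi E}\le4hN,\qquad \norm{\Pi T}\le 4MK,\qquad M:=\sum|m_{jk}|+\sum|b_{jk}| .
\end{equation}

Let $z\in\Omega$ with $\delta=\dist(z,\Spec P)>0$, and let $f\in{\cal H}$. The operator $P-z$ is injective and preserves every $V_m$,
so it maps each $V_m$ onto itself. Hence $u=(P-z)^{-1}f$ belongs to ${\cal H}$. By (\ref{eig}), the diagonal operator
$(P_0-z)^{-1}$ has norm at most $1/\delta$.

Applying $\Pi$ to the equation $(P-z)u=f$ gives $(P_0-z)\Pi u+\Pi Tu=\Pi f$. We rewrite this as
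\[
(1+J)u=g,\qquad J:=(P_0-z)^{-1}\Pi T,\qquad g:=(1-\Pi)u+(P_0-z)^{-1}\Pi f .
\]
By Proposition~\ref{high} and (\ref{Tbound}),
\[
\norm g\le\Big(1+\frac1\delta\Big)\norm f,\qquad \norm J\le\frac{4MK}\delta .
\]
Moreover, $J$ maps ${\cal H}$ into $V_N$, and by (\ref{lower}) it maps each $V_{m+1}$ into $V_m$. So $J^{N+1}=0$, and
$u=\sum_{k=0}^N(-J)^kg$. It follows that
\[
\norm u\le(1+\norm J)^N\norm g\le\Big(1+\frac{4MK}\delta\Big)^N\Big(1+\frac1\delta\Big)\norm f .
\]
Since ${\cal H}$ is dense in $L^2(\R^n)$ and $N+1\le(K+1)/h$, this proves (\ref{est0}) with $B=\max(4MK,K+1)$.

If $\delta\ge1/C$, the logarithm of the right hand side of (\ref{est0}) is at most $Bh^{-1}\log(1+BC)$. If $\delta\ge h^L/C$ and
$h\le1/e$, it is at most $B\big(L+\log(1+BC)\big)h^{-1}\log(1/h)$. This gives (\ref{est1}) and (\ref{est2}), and
Theorem~\ref{main} is proved.\hfill$\Box$

\bigskip
\noindent
{\it Remark}. Suppose that $F$ is diagonalizable. We derive (\ref{est3}) by the usual elimination of nonresonant terms. Each
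monomial $E$ in (\ref{PT}) lowers $S$ by an integer $r(E)\in[1,2n]$ and satisfies $[P_0,E]=h\gamma_EE$ for a constant $\gamma_E$.
The commutator of two such monomials $E,E'$ is $h$ times a combination of such monomials with $r=r(E)+r(E')$.

If $T$ contains the term $tE$ and $\gamma_E\ne0$, put $G=tE/(h\gamma_E)$. Then $e^GPe^{-G}-(P-tE)$ is a combination of monomials with
$r>r(E)$, with coefficients independent of $h$. (All exponential series terminate on ${\cal H}$.) Treating the monomials one by one
in order of increasing $r$, we arrive at
\[
QPQ^{-1}=P_0+T',\qquad [P_0,T']=0,
\]
where $T'$ is a combination of the same monomials and $Q$ is a product of a fixed number of factors $e^G$. By (\ref{Tbound}), each
$G$ has norm ${\cal O}(N)$ on $V_N$, so $Q^{\pm1}$ have norm $e^{{\cal O}(N)}$ there.

On the span of the $a_j$ and $a_j^*$, the map $\ad P=[P,\,\cdot\,]$ is given by $\ell^w\mapsto(2h/i)(\ell\circ F)^w$. It is
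diagonalizable, and hence so is the similar map $\ad(P_0+T')$. On this span, $\ad T'$ is thus a difference of two commuting
diagonalizable maps. It is also nilpotent, since $T'$ lowers $S$, so it vanishes. As $T'\varphi_0=0$ and $T'$ commutes with every
$a_j^*$, we get $T'=0$.

Consequently $(P-z)^{-1}$ has norm at most $e^{{\cal O}(N)}/\delta$ on $V_N$. With $u$ and $f$ as above,
\[
(P-z)\Pi u=\Pi f-\Pi T(1-\Pi)u ,
\]
and the right hand side has norm at most $(1+4MK)\norm f$. Together with Proposition~\ref{high} and the inequality
$\delta\le|z-\mu_0|={\cal O}(1)$, this yields (\ref{est3}).

\begin{thebibliography}{99}

\bibitem{AV1} A. Aleman and J. Viola, {\it Singular-value decomposition of solution operators to model evolution equations},
arXiv:1409.1255.

\bibitem{AV2} A. Aleman and J. Viola, {\it On weak and strong solution operators for evolution equations coming from quadratic
operators}, arXiv:1409.1262.

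\bibitem{BZ} T. Barthel and Y. Zhang, {\it Solving quasi-free and quadratic Lindblad master equations for open fermionic and bosonic
systems}, arXiv:2112.08344.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand, and M. Zworski, {\it Pseudospectra of semiclassical (pseudo-)differential operators},
Comm. Pure Appl. Math. {\bf 57} (2004), 384--415.

\bibitem{HSV} M. Hitrik, J. Sj\"ostrand, and J. Viola, {\it Resolvent estimates for elliptic quadratic differential operators},
Anal. PDE {\bf 6} (2013), 181--196; arXiv:1109.4497.

\bibitem{Ho} L. H\"ormander, {\it The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{Ma} S. Malkov, {\it Non-elliptic quadratic ${\cal PT}$-symmetric operators and similarity to self-adjoint operators},
arXiv:2608.28821.

\bibitem{PVL} C. Paige and C. Van Loan, {\it A Schur decomposition for Hamiltonian matrices}, Linear Algebra Appl. {\bf 41} (1981),
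11--32.

\bibitem{PS} K. Pravda-Starov, {\it On the pseudospectrum of elliptic quadratic differential operators}, Duke Math. J. {\bf 145}
(2008), 249--279.

\bibitem{Sj} J. Sj\"ostrand, {\it Parametrices for pseudodifferential operators with multiple characteristics}, Ark. Mat. {\bf 12}
(1974), 85--130.

\bibitem{Vi} J. Viola, {\it Spectral projections and resolvent bounds for partially elliptic quadratic differential operators},
J. Pseudo-Differ. Oper. Appl. {\bf 4} (2013), 145--221.

\end{thebibliography}
\end{document}
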